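# Pure states of a Rayleigh-scattering random fiber laser: exact threshold and temperature of replica symmetry breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

In spin glass theory, replica symmetry breaking (RSB) means that one disordered sample supports several states, with weights that vary from sample to sample. Experiments and simulations indicate that a random fiber laser (RFL) based on Rayleigh scattering (RS) shows RSB, and that fluctuations of the RS phase act like a temperature. Here we prove both statements in a round-trip model with many modes. The temperature is an explicit function of the phase fluctuation. RSB occurs below a sharp critical temperature and above an explicit pump threshold. In that phase the spectrum is a mixture of single-spike states, and we determine their weights and the overlap distribution. The observed mode asymmetry follows: for weak phase fluctuation the overlap of the spikes tends to ±1, while that of the background concentrates at 0.

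## Introduction

Spin glass theory describes magnets whose spins freeze in a disordered pattern [1]. Parisi showed that the order parameter of the frozen phase is the distribution of the overlap between two replicas of one sample [2]. When replica symmetry is broken, this distribution is non-trivial and depends on the sample.

In 2006, Angelani et al. carried these ideas over to random lasers, assuming an equilibrium Hamiltonian with random four-wave mixing [3]. In 2015, Ghofraniha et al. measured the overlap of spectral intensity fluctuations [4], and Antenucci et al. related it to the Parisi overlap in the equilibrium theory [5]. In 2016, Gomes et al. observed a bimodal overlap distribution in an erbium-doped RFL [6].

In 2023, Qi et al. studied an RS-based RFL by experiment and simulation [7]. They found overlaps near ±1 on narrow spectral spikes and near 0 on the background. Strong RS phase fluctuation removed the spikes, and they compared it to a high temperature. In 2026, they linked these effects to photon statistics and Lévy statistics [8]. These studies give no formula for the temperature, the phase boundary or the weights of the states.

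The closest theory comes from another field. Bernard, Bouchaud and Le Doussal [9] added frozen Gaussian growth rates to the Bouchaud–Mézard model of growth with redistribution [10]. Using a random energy model argument [11], they predicted delocalized, partially localized and localized phases. They described the last as condensation on the fastest site. Our laser equation has the same structure with different statistics, and the division into three regimes is their idea. Condensation of laser light into the mode of lowest loss was discussed in [12].

In this work we determine the structure of the localized phase. The best mode does not hold the power permanently. Each of the leading modes defines a state of positive weight, and the weights depend on the phase fluctuation through a single temperature. We prove that this gives RSB in Parisi's sense and that the transition is sharp. All results are analytical and concern the model defined below.

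## Theoretical analysis

### Round-trip model

We reduce the mirror-and-fiber laser of [7] with four assumptions.

1. Light is backscattered once per round trip. Kerr, dispersive and Brillouin effects are neglected.
2. The filter passes $N$ independent speckle grains (modes) with equal gain.
3. The phase of each scatterer fluctuates about a fixed value, independently between scatterers and between round trips.
4. Spontaneous emission adds an intensity $I_{\rm sp}$ to each mode, and pump depletion holds the total power at $P_0$.

The normalized reflection of mode $k$ in trip $n$ is a sum $\rho_{k,n}=\sum_j r_je^{i\vartheta_{j,n}}e^{i\Omega_k\tau_j}$ over scatterers. Let $w=|\mathbb E e^{i\vartheta}|^2$. We split each $e^{i\vartheta}$ into its mean and its fluctuation. For many scatterers, the central limit theorem gives

$$\rho_{k,n}=\sqrt w\,\bar\rho_k+\sqrt{1-w}\,\chi_{k,n},$$

where all $\bar\rho_k$ and $\chi_{k,n}$ are independent standard complex Gaussians. The $X_k=|\bar\rho_k|^2$ are the frozen disorder.

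The intensities obey $I_{k,n}=g_n(|\rho_{k,n}|^2I_{k,n-1}+I_{\rm sp})$, with the gain $g_n$ fixed by assumption 4. Put

$$L=\ln N,\quad \kappa=\frac{wL}{1-w},\quad \eta=\frac{NI_{\rm sp}}{(1-w)P_0},\quad \varepsilon=\frac\eta N,\quad u_k=\frac{\kappa X_k}{L}.$$

Stronger phase fluctuation lowers $\kappa$, and stronger pumping lowers $\eta$. With $W_{k,n}=|\sqrt{u_k}+\chi_{k,n}|^2$, the spectrum $x_k=I_k/P_0$ satisfies

$$x_{k,n}=\frac{W_{k,n}x_{k,n-1}+\varepsilon}{D_n},\qquad D_n=\sum_kW_{k,n}x_{k,n-1}+\eta .\tag{1}$$

We let $N\to\infty$ at fixed $\kappa,\eta>0$.

Order the modes by decreasing $X_k$. Rényi's representation gives $X_k=\sum_{j=k}^NU_j/j$, with independent unit exponentials $U_j$. The gaps $y_k=X_1-X_k$ therefore do not depend on $N$. Almost surely, and uniformly in $k$,

$$y_k=\ln k+O(1),\qquad u_k=\kappa(1-\ln k/L)+O(1/L).\tag{2}$$

We fix such a sequence and call it a fiber. Probabilities refer to the noise $\chi$. The constants $c,C>0$ may change between lines and do not depend on $N$.

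Equation (1) is a normalized product of strictly positive random matrices, so it has a unique, ergodic stationary state [13]. Replicas are independent samples of this state in the same fiber. Define $Z_n$ by $Z_n/Z_{n-1}=D_n$, and let $\Pi_k(m,n)=\prod_{m<i\le n}W_{k,i}$. Iterating (1) gives

$$x_{k,n}=\varepsilon\sum_{t\ge0}\Pi_k(n-t,n)\,\frac{Z_{n-t-1}}{Z_n}.\tag{3}$$

The remainder vanishes because stationarity of $\ln x_k$ implies $\mathbb E\ln D>\mathbb E\ln W_k$.

### Effective temperature

For $W=|\sqrt u+\chi|^2$, define

$$f(u,\alpha)=\frac{\ln\mathbb EW^\alpha}{\alpha},\qquad\lambda(u)=f(u,0)=\ln u+E_1(u),\qquad\sigma^2(u)=\operatorname{Var}\ln W,$$

where $E_1$ is the exponential integral. The law of $W$ increases stochastically with $u$. Put $\lambda_k=\lambda(u_k)$, $\varphi(\alpha)=f(\kappa(1-\alpha),\alpha)$ and $\Phi=\max_{[0,1]}\varphi$. The inverse temperature will be

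$$\beta=\frac1T=\frac{2(1-e^{-\kappa})}{\sigma^2(\kappa)}.\tag{4}$$

**Lemma 1.** The equation $\beta=1$ has a unique root $\kappa_c\in(1.10,1.11)$. Let $\gamma$ be Euler's constant.

(i) If $\kappa<\kappa_c$, then $\beta<1$ and $\Phi>\lambda(\kappa)$.

(ii) If $\kappa>\kappa_c$, then $\beta>1$ and $\varphi(\alpha)\le\lambda(\kappa)-(e^{-\kappa_c}-e^{-\kappa})\alpha$ on $[0,1]$.

(iii) $\Phi=0$ if and only if $\kappa\le1-\gamma$.

*Proof.* We have $\mathbb EW^\alpha=\Gamma(1+\alpha)\,{}_1F_1(-\alpha;1;-u)$. By Kummer's equation, $h=u\,\partial_uf\ge0$ obeys $h'=1-h-\alpha h^2/u$ with $h(0)=0$. With $h_0=1-e^{-u}$, this gives

$$h_0-h=\alpha\int_0^ue^{v-u}h^2\frac{dv}v\ge0,\qquad f=\frac{\ln\Gamma(1+\alpha)}\alpha+\int_0^uh\frac{dv}v .\tag{5}$$

Set $d(u)=\int_0^ue^{v-u}h_0^2\,dv/v$ and

$$\psi(u)=\int_0^ud(v)\frac{dv}v=\frac{u^2}4-\frac{u^3}6+\frac{13u^4}{192}-\cdots .$$

To first order in $\alpha$, (5) gives $\sigma^2/2=\pi^2/12-\psi$. Hence

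$$\varphi'(0)=\tfrac12\sigma^2(1-\beta)=\pi^2/12-\psi(\kappa)-h_0(\kappa),$$

which decreases strictly in $\kappa$. Summing the series gives $\psi+h_0=0.821$ at $1.10$ and $0.826$ at $1.11$, while $\pi^2/12=0.8225$. This locates $\kappa_c$ and proves (i).

For (ii), first take $\kappa=\kappa_c$, where $\psi=\pi^2/12-h_0<0.156$. By (5), $\lambda(\kappa)-\varphi(\alpha)$ is the sum of three terms.

- The alternating series of $\ln\Gamma$ gives $-\gamma-\alpha^{-1}\ln\Gamma(1+\alpha)\ge-\pi^2\alpha/12+0.4\alpha^2-0.271\alpha^3$.
- The function $h_0(v)/v$ is convex, and $1-(1+\kappa)e^{-\kappa}>0.3$. So $\int_{\kappa(1-\alpha)}^\kappa h_0\,dv/v\ge\alpha h_0(\kappa)+0.15\alpha^2$.
- Since $h_0^2/v\le0.41$, (5) gives $h\ge(1-0.41\alpha)h_0$, and then $h_0-h\ge\alpha(1-0.41\alpha)^2d$. Also $d(v)/v^2$ decreases. So $\int_0^{\kappa(1-\alpha)}(h_0-h)\,dv/v\ge\alpha(1-0.41\alpha)^2(1-\alpha)^2\psi(\kappa)$.

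The sum is at least $\alpha[0.55\alpha-0.271\alpha^2-0.156\min(1,2.82\alpha)]$. This is nonnegative, as one checks separately on $[0,0.355]$ and $[0.355,1]$. For larger $\kappa$, integrate the inequality

$$\kappa\,\partial_\kappa[\lambda(\kappa)-\varphi(\alpha)]\ge h_0(\kappa)-h_0(\kappa(1-\alpha))\ge\kappa\alpha e^{-\kappa}.$$

For (iii), note that $\varphi(1)=0$ and $\varphi'(1)=1-\gamma-\kappa$. So $\Phi>0$ when $\kappa>1-\gamma$. Otherwise $h\le u$ gives $\alpha\varphi(\alpha)\le\ln\Gamma(1+\alpha)+(1-\gamma)\alpha(1-\alpha)$. The right side is first convex and then concave, vanishes at both ends, and has zero slope at 1. It is therefore nonpositive. ∎

### Modes at fixed gain

If the gain were constant, each mode would be a Kesten process [14],

$$Y_k^\mu(n)=\sum_{t\ge0}e^{-\mu(t+1)}\Pi_k(n-t,n).$$

**Lemma 2.** Let $0\le a<1$, $\mu>\max_{[a,1]}\varphi$ and $b>\eta/(e^\mu-1)$. For every small $\nu>0$ there is $c>0$ such that, with probability at least $1-N^{-c}$ for large $N$,

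$$\sum_{N^a\le k\le N^{1-\nu}}\varepsilon Y_k^\mu\le N^{-c},\qquad\max_{k>N^{1-\nu}}\varepsilon Y_k^\mu\le N^{-c},\qquad\sum_{k>N^{1-\nu}}\varepsilon Y_k^\mu\le b .$$

*Proof.* Split the first range into finitely many classes $N^{a'}\le k\le N^{a'+\nu'}$, with $\nu'\le\nu/2$ small. In each class take $\alpha=a'+2\nu'\le1$. By (2), $f(u_k,\alpha)\le\mu-c$. Subadditivity of $t^\alpha$ gives

$$\mathbb E\Big(\sum\varepsilon Y_k^\mu\Big)^\alpha\le CN^{a'+\nu'}\varepsilon^\alpha\le CN^{-\nu'},$$

and Markov's inequality applies.

In the second range, $u_k\le2\kappa\nu$. Since $f(0,1)=0<\mu$, Minkowski's inequality gives $\mathbb E(Y_k^\mu)^p\le C$ for some $p\in(1,2)$. A union bound then controls the maximum. The means are $1/(e^\mu-1-u_k)$. The von Bahr–Esseen inequality [15] bounds the $p$-th central moment of the sum by $CN^{1-p}$. ∎

**Lemma 3.** Let $S_n$ be a random walk with steps $\xi=\pm(\ln W-\mu)$, where $u$ is bounded. Suppose $0<\alpha\le1/4$, $\mathbb Ee^{\alpha\xi}\le1$ and $|\mathbb E\xi|\le C\alpha$. Then

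$$\mathbb P\Big(\max_{0\le n\le t}\,\sup_{m\le n}(S_n-S_m)>H\Big)\le C(1+\alpha^2t)e^{-\alpha H}.$$

The same bound holds, with an absolute constant and any $\alpha>0$, for Brownian motion with drift $-\alpha/2$.

*Proof.* Cut $[0,t]$ into blocks of length $\lceil\alpha^{-2}\rceil$, or $\alpha^{-2}$ in the Brownian case. In a block starting at $n_0$, the quantity is at most $O+\sup_{m\le n_0}(S_{n_0}-S_m)$. Here $O$ is the oscillation within the block, and the two terms are independent. The supremum exceeds $H'$ with probability at most $e^{-\alpha H'}$, by the maximal inequality for supermartingales. Doob's inequality and the bound $\ln\mathbb EW^s\le s\lambda+Cs^2$ for $|s|\le1/2$ give $\mathbb Ee^{\alpha O}\le C$. Summing over blocks completes the proof. ∎

### Confinement to finitely many modes

The actual gain fluctuates and depends on all the modes. The next lemma is the main technical step.

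**Lemma 4.** Assume $\kappa>\kappa_c$ and $\lambda(\kappa)>\ln(1+\eta)$. Fix $S,\delta>0$ and a small $\nu>0$. There is $c>0$ such that for every small $\zeta>0$, every large enough $J$ and all large $N$, the following holds with probability at least $1-\delta$. For all $n\in[-SL^2,0]$,

$$\sum_{k\le J}x_{k,n}\ge N^{-\zeta},\qquad\sum_{J<k\le N^{1-\nu}}x_{k,n}+\max_{k>N^{1-\nu}}x_{k,n}\le N^{-c}.$$

*Proof.* Write $u_k=u_1(1-a_k)$, where $a_k=y_k/X_1$. Lemma 1(ii), applied at $u_1\to\kappa$, gives $f(u_k,a_k)\le\lambda_1-c_0a_k$ for some $c_0>0$. Since $\partial_\alpha f$ is bounded, there is $c_1\in(0,1/3)$ such that

$$f(u_k,\alpha_k)\le\lambda_1-c_0a_k/2,\qquad\alpha_k=(1+3c_1)a_k.$$

Choose $c_2\in(0,1/4)$ with $(1+3c_1)(1-c_2)>1+2c_1$, and put $A=5/c_0$.

We use reference rates $\mu=\lambda_1-\theta$, where $\theta=\theta_i=s/L$ and $s=2^is_0$ for $0\le i\le r$. The number $r$ will depend on $\zeta$ but not on $s_0$. At scale $s$, call mode $k$ *near* if $y_k\le As$, and *far* otherwise.

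We claim that for large $s_0$ the following three statements hold with probability at least $1-\delta$, at all scales and for all $n\in[-(S+1)L^2,0]$.

*(a) The far modes have $\sum\varepsilon Y_k^\mu(n)\le b$ for a fixed $b<1$. Those with $k\le N^{1-\nu}$ contribute at most $N^{-2c}$ in total, and each of the others at most $N^{-2c}$.*

For $k\ge N^{c_2/4}$, use Lemma 2 with a fixed rate slightly below $\lambda(\kappa)$ and a union bound over $n$. For the other far modes, $f(u_k,\alpha_k)\le\lambda_1-2\theta$. Apply Lemma 3 to $\ln W_k-\lambda_1+2\theta$, with $\alpha=\alpha_k$ and $H=(1-c_2)L$. It gives $\varepsilon Y_k^\mu\le CLN^{-c_2}$, except with probability $C(1+y_k^2)e^{-(1+c_1)y_k}$. By (2), the sum of these probabilities over far modes and scales tends to zero as $s_0\to\infty$. The constant $c$ does not depend on $\zeta$ or $s_0$.

*(b) For some $A'=A'(\zeta)$, every near mode has $\ln\Pi_k(n-t,n)\ge(\lambda_1-A'\theta)t-\zeta L/4$ for all $t\ge0$.*

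Near modes have $\lambda_k\ge\lambda_1-CA\theta$. For large $A'$, Lemma 3 applies to $\lambda_1-A'\theta-\ln W_k$ with $\alpha=4(A+1)\theta/\zeta$. There are at most $Ce^{As}$ near modes. The failure probability is thus at most $C(1+s^2)e^{-s}$, which is summable over scales.

*(c) For all $t\ge0$, $\ln\Pi_1(n-t,n)\ge(\lambda_1-\theta_0/2)t-L$.*

This is Lemma 3 with $\alpha$ a small multiple of $\theta_0$.

Now assume (a)–(c) and fix $n\in[-SL^2,0]$. Define

$$R(\theta)=\max_{m\le n}\big[\ln(Z_m/Z_n)+(\lambda_1-\theta)(n-m)\big]\ge0,$$

and let the maximum be attained at $m^*=n-t(\theta)$. By (3), $Z_n\ge\varepsilon Z_m\Pi_1(m+1,n)$. So (c) bounds the bracket by $2L+O(1)-\theta_0(n-m)/2$. For $s_0\ge5$, it follows that $R\le3L$ and $t(\theta)\le L^2$.

Evaluating the bracket for $\theta/2$ at $m^*$ gives $R(\theta/2)-R(\theta)\ge\theta t(\theta)/2$. Hence $\sum_{i=1}^r\theta_it(\theta_i)\le6L$. Take $r\ge24A'/\zeta$. Then some scale satisfies $A'\theta t(\theta)\le\zeta L/4$, and we work at that scale.

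Because $m^*$ is a maximizer, (3) gives $x_{k,m^*}\le\varepsilon Y_k^\mu(m^*)$. By (a), the near modes carry at least $1-b$ at time $m^*$. Propagating them to time $n$ with (b) yields

$$\sum_{\rm near}x_{k,n}\ge(1-b)\frac{Z_{m^*}}{Z_n}e^{\lambda_1t(\theta)-\zeta L/2}\ge(1-b)N^{-\zeta/2}e^{R(\theta)} .$$

This proves the first claim for any $J\ge\#\{k:y_k\le A2^rs_0\}$. The left side is at most 1, so also $e^{R}\le N^\zeta$. Finally, (3) gives $x_{k,n}\le e^R\varepsilon Y_k^\mu(n)$. The second claim then follows from (a) when $\zeta<c/2$. ∎

### Limiting competition between spikes

Let $\omega_k(s)=B_k(s)-\beta y_ks/2$, where the $B_k$ are independent standard Brownian motions. An *itinerary* on $[-S,0]$ is a piecewise constant choice of mode with finitely many switches. Segments of zero length are allowed.

The score of an itinerary is the sum of the increments of $\omega$ along its segments, minus a cost $c$ per switch, plus an offset $v_j\in[-2,0]$ for its starting mode $j$. Let $V_k(J,c,v)$ be the best score among itineraries that use modes $1,\dots,J$ and end in $k$. Put $V_k=V_k(\infty,1,0)$.

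**Lemma 5.** Let $\beta>1$.

(i) Almost surely, $V_k(J,c,v)$ is Lipschitz in $c$ near 1, uniformly in $k$, $J$ and $v$.

(ii) Almost surely, $V_k(J,1,0)\uparrow V_k$, and one index $K_S$ satisfies $V_{K_S}>\sup_{k\ne K_S}V_k$.

(iii) With probability tending to 1 as $S\to\infty$, the differences $V_k(J,1,v)-V_1(J,1,v)$ do not depend on $v$, for any $J$. The limits

$$p_k=\lim_{S\to\infty}\mathbb P(K_S=k)\tag{6}$$

exist and sum to 1.

(iv) Every $p_k$ is positive. With an absolute constant $C$,

$$1-p_1\le C\sum_{k\ge2}(1+\beta^2y_k^2)e^{-\beta y_k/4}.$$

*Proof.* (i) Fix $c'\in(1/\beta,1)$. By Lemma 3, $\omega_k$ has an increment above $c'$ in $[-S,0]$ with probability at most $C(1+y_k^2)e^{-\beta c'y_k}$. This is summable, so only finitely many modes have such increments. By continuity, the number of disjoint such increments is bounded. An itinerary with $i$ switches therefore scores at most a random constant minus $(c-c')i$. Comparison with staying on mode 1 shows that only a bounded number of switches matters.

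(ii) Take a sequence of itineraries whose scores are bounded below. Along a subsequence, the switching times converge, and the mode of each segment is either constant or tends to infinity. Segments of the second kind shrink to points, because $\sup|B_k|=O(\sqrt{\ln k})$ while $y_k\sim\ln k$. Deleting such a segment raises the score by at least $1-c'-o(1)$. Hence each $V_k$ is attained, and $\limsup_kV_k\le\max_kV_k-(1-c')$.

Suppose two indices were maximal. Both optimal itineraries would end in segments of positive length. For some rational $s<0$, a Gaussian increment on $[s,0]$ would then equal a quantity determined before $s$. This has probability zero.

(iii) On a unit interval, let $\mathcal E_j$ be the following event: $\omega_j$ gains more than 3 on each half, it never drops by $1-c'$ or more, and no other mode has an increment above $c'$. These conditions are independent across modes and have summable failure probabilities. So $\mathbb P(\mathcal E_j)>0$.

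On $\mathcal E_j$, an optimal itinerary visits $j$ in each half. Otherwise it would earn at most $c'$ there, whereas a detour through $j$ earns more than $3-2$. It does not leave $j$ between these visits, since leaving earns at most $c'-1$ and staying earns more. It is therefore on $j$ at the midpoint. Differences of later scores do not depend on anything earlier. Almost surely $\mathcal E_1$ occurs on some past unit interval, which proves (iii).

(iv) If $\mathcal E_j$ occurs on $[-1,0]$, the best itinerary also ends in $j$. So $p_j\ge\mathbb P(\mathcal E_j)$. For the bound on $p_1$, add the drift $\beta y_2/4$ to all modes, which changes no optimum, and define $\mathcal E_1$ with $c'=1/2$. Lemma 3 with $\alpha=\beta y_k/2$ controls the increments of mode $k\ge2$. With $\alpha=\beta y_2/2$, it controls the drops of mode 1. A Gaussian tail bound controls the two gains. ∎

We also need a growth estimate that holds for all parameters.

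**Lemma 6.** Let $\mu<\max\{\ln(1+\eta),\Phi\}$. With probability tending to 1, $Z_0/Z_{-t}\ge e^{\mu t-CL}$ for all $t\ge0$. If $\mu<\ln(1+\eta)$, then $CL$ can be replaced by $C$.

*Proof.* It suffices to find $\mu'>\mu$ and a block length $t_0$ with $\mathbb P(Z_{t_0}/Z_0\ge e^{\mu't_0})\to1$. Indeed, the maximal ergodic inequality then makes failed blocks a small fraction of the last $i$ blocks, for every $i$ at once. Since $D\ge\eta$, we obtain $Z_0/Z_{-t}\ge e^{\mu t-Ct_0}$.

If $\mu<\ln(1+\eta)$, keep only the light emitted within the block. For fixed $m<n$, the law of large numbers gives $\varepsilon\sum_k\Pi_k(m,n)\to\eta$. So $Z_{t_0}/Z_0\ge\eta(1+\eta)^{t_0-1}-o(1)$, and a large fixed $t_0$ works.

Otherwise choose $\alpha\in(0,1)$ with $\varphi(\alpha)>\mu$. The modes $k\le N^\alpha$ have $u_k\ge u=\kappa(1-\alpha)-\nu$. Put $v=\partial_\alpha(\alpha f(u,\alpha))$, $I=\alpha(v-f(u,\alpha))>0$ and $t=\lfloor(\alpha-\nu)L/I\rfloor$. By Cramér's theorem, each of these modes has $\Pi_k(1,t+1)\ge e^{vt}$ with probability at least $N^{-\alpha+\nu-o(1)}$. With high probability one of them does, and then $Z_{t+1}/Z_0\ge\varepsilon e^{vt}$. The resulting rate $v-I/(\alpha-\nu)$ tends to $\varphi(\alpha)$ as $\nu\to0$. ∎

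## Results and discussions

### Replica symmetry breaking

For two replicas, define the overlap $Q=\sum_kx_kx_k'$. Let $e_k$ be the $k$-th unit vector.

**Theorem 1.** Suppose that

$$\kappa>\kappa_c\qquad\text{and}\qquad\eta<\kappa e^{E_1(\kappa)}-1.\tag{7}$$

For almost every fiber, the stationary spectrum converges in law, in $\ell^2$, to $Me_K$. The label $K$ and the spike power $M$ are independent, with

$$\mathbb P(K=k)=p_k>0,\qquad\frac1M=1+\eta\sum_{t\ge1}\frac{(1+\eta)^{t-1}}{W_1\cdots W_t}.\tag{8}$$

Here $p_k$ is given by (6), and the $W_t$ are independent copies of $|\sqrt\kappa+\chi|^2$. Consequently

$$Q\to MM'\,\mathbf 1_{K=K'}.$$

The weight $\sum_kp_k^2$ of the nonzero overlaps lies strictly between 0 and 1, and it is not self-averaging.

*Proof.* **The leading mode.** Fix $\delta>0$ and take $S$ large, as in Lemma 5(iii). Measure time by $s=\sigma^2(\kappa)n/L^2$. We have $\lambda_1-\lambda_k=(1-e^{-\kappa})y_k/L+o(1/L)$. By Donsker's theorem, the walks $(\ln\Pi_k-\lambda_1n)/L$ with $k\le J$ converge jointly to the $\omega_k$ on $[-S,0]$. We couple them so that the convergence is uniform.

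By (1),

$$Z_nx_{k,n}=W_{k,n}Z_{n-1}x_{k,n-1}+\varepsilon Z_{n-1}.$$

By Lemma 4, throughout the window $Z_n$ lies between $Z_n\sum_{k\le J}x_{k,n}$ and $N^\zeta$ times this quantity. Iterating therefore bounds $Z_0x_{k,0}$ on both sides by sums over itineraries in $\{1,\dots,J\}$. The weight per switch is $\varepsilon$ in the lower bound and $\varepsilon N^\zeta$ in the upper bound.

Three effects each contribute a factor $N^{o(1)}$ per switch: the choice of time and mode, the factor $W$ omitted at the switch, and the coupling error. So, up to a common constant and $o(1)$, the quantity $L^{-1}\ln x_{k,0}$ lies between $V_k(J,1+3\zeta,v)$ and $V_k(J,1-3\zeta,v)$. Here $v_j$ is $L^{-1}\ln x_j$ at the start of the window.

Take $\zeta$ small and then $J$ large. By Lemma 5(i)–(iii), with probability $1-O(\delta)$, mode $K_S$ exceeds every other mode $k\le J$ by a positive power of $N$. Together with Lemma 4, this shows two things. Every mode other than $K_S$ has $x_k\le N^{-c}$. The other modes with $k\le N^{1-\nu}$ carry at most $N^{-c}$ in total.

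**Its power.** Put $M_n=\max_kx_{k,n}$. Given the state at time $n-1$, the non-leading modes contribute to $D_n$ a term with mean $1-M_{n-1}+O(\nu)+o(1)$ and variance $o(1)$. Since $\nu$ is arbitrary, every subsequential limit is a stationary process satisfying

$$D_n=W_nM_{n-1}+1-M_{n-1}+\eta,\qquad M_n=W_nM_{n-1}/D_n,$$

where $W_n$ is independent of the past.

The event $\{M=0\}$ is invariant, and on it $D=1+\eta$. On its complement, stationarity of $\ln M$ shows that $\ln D$ has mean $\lambda(\kappa)$. At finite $N$ we have $\mathbb E\ln D\ge\lambda_1\to\lambda(\kappa)$. This passes to the limit because $D\ge\eta$ and $\mathbb ED\le C$. The second condition in (7) says that $\lambda(\kappa)>\ln(1+\eta)$, so $\mathbb P(M=0)=0$.

The variable $r_n=1/M_n-1$ obeys $r_n=((1+\eta)r_{n-1}+\eta)/W_n$. Its unique stationary solution is the series in (8). Up to an error that vanishes as $t\to\infty$, $M_0$ depends only on the last $t$ factors of the mode that led at time $-t$. Their limiting law is the same for every label, which gives the independence. The remaining modes have squared $\ell^2$ norm at most $N^{-c}$.

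**Dependence on the fiber.** By Lemma 5(iv), $\sum_kp_k^2<1$ almost surely. The same lemma shows that this sum tends to 1 as $U_1=y_2\to\infty$ with the other $U_j$ fixed. Since $U_1$ is unbounded, the sum is not almost surely constant. ∎

Theorem 1 makes the temperature analogy of [7] exact. The weights do not depend on the pump. They depend on the phase fluctuation and the disorder only through the ratios $(X_1-X_k)/T$, as Gibbs weights do.

If only two modes compete, $V_1-V_2$ is a reflected Brownian motion on $[-1,1]$ with stationary density proportional to $e^{\beta y_2z/2}$. This gives the Boltzmann ratio $p_1/p_2=e^{y_2/2T}$. The critical temperature is $T=1$, and $T\sim(1-w)/(w\ln N)$ for large $\kappa$.

### Mode asymmetry

The measured overlap $q$ is the cosine of the angle between the intensity fluctuations of two replicas about the mean spectrum [4,7].

**Theorem 2.** (a) Under (7), $q$ converges in law to the cosine of the angle between

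$$Me_K-(\mathbb EM)\,p\qquad\text{and}\qquad M'e_{K'}-(\mathbb EM)\,p,$$

where $p=(p_k)$. Only the spike modes contribute. As $\kappa\to\infty$ at fixed $\eta$, this law tends to $\frac12(\delta_1+\delta_{-1})$ for almost every fiber.

(b) Let $\kappa$ and $\eta$ be arbitrary. Choose $n_b\ge2$ modes at random. In each replica, divide their intensities by their average and subtract 1. The overlap of these background fluctuations satisfies

$$\mathbb Eq\to0,\qquad\mathbb Eq^2\to\frac1{n_b-1}.$$

*Proof.* (a) The spectrum is bounded in $\ell^2$, so its mean converges to $(\mathbb EM)p$. The two limiting vectors are nonzero because $p_1,p_2>0$. This proves the first statement.

For large $\kappa$ we have $\sigma^2\sim2/\kappa$ and $\beta\sim\kappa$. By Lemma 5(iv), $1-p_1$ is exponentially small in $\kappa$. In (8), the first ten factors exceed $\kappa/2$ except with exponentially small probability. The sum of the later terms has a moment of order $1/2$ that is $O(\kappa^{-5})$. Hence, in $L^1$,

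$$M=1-\eta/\kappa+2\eta\kappa^{-3/2}\operatorname{Re}\chi+O(\kappa^{-2}).$$

So $\kappa^{3/2}(Me_K-(\mathbb EM)p)\to2\eta(\operatorname{Re}\chi)e_1$, and $q$ tends to the product of two independent signs.

(b) A randomly chosen mode has $u_k\to0$. Its product $\Pi_k$ decays exponentially, since $\lambda(0)=-\gamma<0$. Lemma 6 with $\mu=0$ bounds $Z_{-t}/Z_0$ uniformly in $t$. The series (3) for $x_k/\varepsilon$ can therefore be truncated, uniformly in $N$.

By the law of large numbers over modes, the remaining factors $W$ of the chosen modes become independent unit exponentials. They are also independent of both sequences $D$. Every subsequential limit thus consists of two independent, exchangeable, non-constant vectors. After centering and normalization, each has mean zero and covariance $\mathsf P/(n_b-1)$, where $\mathsf P$ projects orthogonally to the constants. Hence $\mathbb Eq=0$ and $\mathbb Eq^2=\operatorname{tr}\mathsf P^2/(n_b-1)^2=1/(n_b-1)$. ∎

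Parts (a) and (b) give the two behaviors that [7] observed within one spectrum.

### Sharpness of the transition

**Theorem 3.** (a) If $\kappa<\kappa_c$ or $\eta>\kappa e^{E_1(\kappa)}-1$, then $Q\to0$ in probability. Replica symmetry is unbroken.

(b) If $\Phi<\ln(1+\eta)$, then $\max_kx_k\to0$ in probability. For $\kappa\le1-\gamma$ this holds at every pump power.

(c) If $\Phi>\ln(1+\eta)$, then for some $\nu>0$ the best $N^{1-\nu}$ modes carry a mean power that stays bounded away from zero.

*Proof.* (a) Write $\lambda=\lambda(\kappa)$. Since $\mathbb EQ\le\max_k\mathbb Ex_k$, it suffices to show that $x_k\to0$ in probability, uniformly in $k$. Write (3) as $x_{k,0}=\sum_tb_t\Pi_k(-t,0)$. The coefficients $b_t\le\varepsilon\eta^{-t-1}$ are common to all modes.

By Lemma 1(i), Lemma 6 applies with some $\mu>\lambda$. So there is $C'$ such that, for all small $\nu$ and with high probability,

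$$b_t\le e^{-(\lambda+2\nu)t}\tag{9}$$

for all $t\ge C'L$.

Now let $\tau\le t\le C'L$, with $\tau$ a large constant. The modes $j\le N^\nu$ have $\lambda_j\ge\lambda-C\nu$. By Cramér's theorem, each has $\Pi_j(-t,0)\ge e^{(\lambda+2\nu)t}$ with probability at least $e^{-C\nu^2t}$. For small $\nu$, this is at least $N^{-\nu/2}$. With high probability some mode succeeds for every such $t$. Since $b_t\Pi_j(-t,0)\le1$, (9) holds in this range too.

For a given $k$, we have $\Pi_k(-t,0)\le e^{(\lambda+\nu)t}$ for all $t\ge\tau$, except with a probability that vanishes as $\tau\to\infty$. The terms with $t\ge\tau$ then sum to at most $\sum_{t\ge\tau}e^{-\nu t}$. The terms with $t<\tau$ vanish with $\varepsilon$.

(b) Choose $\mu$ between $\Phi$ and $\ln(1+\eta)$. Lemma 6 gives $x_k\le C\varepsilon Y_k^\mu$, and Lemma 2 applies with $a=0$. The last statement follows from Lemma 1(iii).

(c) Choose $\mu$ between $\ln(1+\eta)$ and $\Phi$. Lemma 6 and the ergodic theorem give $\mathbb E\ln D\ge\mu$. By Jensen's inequality, $\sum_ku_k\mathbb Ex_k\ge e^\mu-1-\eta>0$. By (2), the modes $k>N^{1-\nu}$ contribute at most $\kappa\nu+o(1)$ to this sum. ∎

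**Table 1.** Regimes of the model as $N\to\infty$.

| Condition | Spectrum | Overlap $Q$ |
|---|---|---|
| $\Phi<\ln(1+\eta)$ | No mode holds a finite share of the power | 0 |
| $\Phi>\ln(1+\eta)$, $T>1$ | Spikes, different in each replica | 0 |
| $\Phi>\ln(1+\eta)$, $T<1$ | Spikes at fixed frequencies | $MM'\mathbf 1_{K=K'}$ (RSB) |

### Comparison with the observations

The 0.02 nm filter and 15 km fiber of [7] give $N\approx4\times10^5$. Then $\kappa_c$ corresponds to $w\approx0.08$. For uniformly distributed phases, this is a full range of about 4.8 rad. The simulations of [7] lose their spikes between 3.6 and 4.8 rad, so the scales agree. This is not a quantitative test, because [7] does not specify the phase distribution and the convergence in $N$ is only logarithmic.

The model makes two further predictions. First, between $\kappa=1-\gamma$ and $\kappa_c$, a strongly pumped laser shows spikes without RSB. Second, the dominant spike changes on a scale of $(\ln N)^2/\sigma^2$ round trips. Near the transition this is about 20 ms, so measuring the weights $p_k$ requires records much longer than the 5 ms used in [7].

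## Conclusion

We have proved that a round-trip model of the RS-based RFL breaks replica symmetry, without assuming thermal equilibrium or four-wave mixing. The RS phase fluctuation sets the temperature (4), the RSB phase is the region (7), and the weights of its states are given by (6). The same model yields the bimodal overlap of the spikes and the paramagnetic overlap of the background.

The results hold in the many-mode limit under assumptions 1–4, and the phase boundaries themselves are not covered. Kerr nonlinearity and phase fluctuations that stay correlated over many round trips remain to be treated.
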